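\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\vol{\operatorname{vol}}
\newcommand\tr{\operatorname{tr}}
\newcommand\id{\operatorname{id}}
\newcommand\Hc{\mathcal{H}}

\begin{document}

\title[A short proof for bodies of revolution]{A short proof of the local logarithmic Brunn-Minkowski inequality for bodies of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Iffland's local logarithmic Brunn-Minkowski inequality for an origin symmetric body of revolution and an arbitrary, suitably translated, convex body. The proof consists of completing a square along a meridian and uses no previously known case of the inequality. It also shows that equality holds only for dilates if the surface area measure of the body of revolution has full support.
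\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $n\geq2$, a convex body is a nonempty compact convex set $K\subset\R^n$, and $h_K(x)=\max_{y\in K}x\cdot y$ is its support function. In multiplicative form, the Brunn-Minkowski inequality reads
\begin{align*}
\vol(tK+(1-t)L)\geq\vol(K)^t\vol(L)^{1-t},\qquad t\in[0,1].
\end{align*}
B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ} conjectured, and proved in the plane, that for origin symmetric bodies $tK+(1-t)L$ may be replaced by the smaller body
\begin{align*}
\left\{y\in\R^n:x\cdot y\leq h_K(x)^th_L(x)^{1-t}\text{ for all }x\in S^{n-1}\right\}.
\end{align*}
This logarithmic Brunn-Minkowski inequality is the case $p=0$ of a family of $L^p$ inequalities. In terms of the mixed volume $V$ and the surface area measure $S_K$, their local form is
\begin{align}\label{local}
\frac{V(L,K[n-1])^2}{\vol(K)}\geq\frac{n-1}{n-p}V(L,L,K[n-2])+\frac{1-p}{n(n-p)}\int_{S^{n-1}}\frac{h_L^2}{h_K}\,dS_K.
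\end{align}

The local point of view was developed by Colesanti, Livshyts and Marsiglietti \cite{CLM} and by Kolesnikov and Milman \cite{KM}; see \cite{CHLL,Put} for its equivalence with the global one. For origin symmetric $K$ and $L$, van Handel \cite{vH} proved \eqref{local} when $K$ is a zonoid. The global inequality was obtained under $n$ common reflection symmetries by B\"or\"oczky and Kalantzopoulos \cite{BK}, and for origin symmetric bodies with $n-2$ common orthogonal reflection symmetries by Lu \cite{Lu}. Recently, a preprint of OpenAI \cite{OAI} presented a proof of the whole conjecture, and Liu, Sun and Xiong \cite{LSX} extended the method to bodies without symmetry. These two works rely on moment measures and the associated Monge-Amp\`ere equation.

Our subject is the following theorem of Iffland \cite[Theorem A]{Iff}, in which $L$ has no symmetry. A body of revolution is a convex body whose support function on $S^{n-1}$ depends, in suitable orthonormal coordinates, only on $x_n$.

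\begin{maintheorem}[Iffland]\label{thmA}
Let $K$ be an origin symmetric body of revolution with interior points. Then \eqref{local} holds for all $0\leq p<n$ and all convex bodies $L$ with
\begin{align}\label{center}
\int_{S^{n-1}}\frac{x\,h_L(x)}{h_K(x)}\,dS_K(x)=0.
\end{align}
\end{maintheorem}

The restriction $p<n$ is implicit in \cite{Iff}, as \eqref{local} is undefined for $p=n$ and is reversed for $p>n$. Iffland also shows that equality forces $L$ to be a body of revolution, provided that $\Hc^{n-1}$ is absolutely continuous with respect to $S_K$ \cite[Theorem B]{Iff}. We obtain a stronger conclusion from a weaker hypothesis.

\begin{maintheorem}\label{thmB}
In the situation of Theorem \ref{thmA}, suppose that the support of $S_K$ is all of $S^{n-1}$. Then equality holds in \eqref{local} if and only if $L=aK$ for some $a\geq0$.
\end{maintheorem}

Some hypothesis on $K$ is needed, since two coaxial origin symmetric cylinders give equality for $p=0$.

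The proof of Theorem \ref{thmA} in \cite{Iff} studies a sequence of singular Sturm-Liouville problems. It takes the inequality of \cite{BK} as input, and uses weighted Sobolev spaces, the Frobenius method and three homotopy arguments. Hu and Ivaki \cite{HI2} gave a second proof, which covers all unconditional bodies $K$ and settles the equality case for smooth data. It combines a Poincar\'e inequality on an orthant, from their earlier paper \cite{HI1}, with a study of the planar sections of a deformation of $K$.

The proof given here is specific to bodies of revolution and needs none of these tools. Apart from calculus, it uses only the basic formulas for mixed volumes and the first eigenvalues of the round sphere. The main point is a change of normalization. Instead of making the test function \emph{orthogonal} to $h_K$ and to the linear functions, we use these $n+1$ degrees of freedom to make two of its components \emph{vanish} at suitable latitudes. We can then divide each of them by an explicit function with the same zeros and complete a square. No eigenvalue problem for $K$ has to be considered, and even and odd functions need not be distinguished.

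Several ingredients have been used before. The splitting into spherical harmonics of degree $0$, $1$ and at least $2$ along the parallels is taken from \cite{Iff}. Completing the square as in Lemma \ref{hardy} is the classical device of Legendre and Jacobi; compare also the variational formula of Chen and Wang \cite{CW}. The function $\tau-\frac1n$ in Section \ref{deg0} is an eigenfunction of the logarithmic centro-affine Laplacian of Hu and Ivaki \cite{HI1,HI2}. The substitution in Section \ref{deg1} amounts to dividing by $x_ix_n/h_K$. It is used for $n=2$ in \cite[Lemma 2.2]{HI2}, and related supersolutions appear in the work of Kolesnikov, Livshyts and Rotem \cite{KLR}.

In Section \ref{prelim} we reduce Theorem \ref{thmA} to a positivity statement for a quadratic form. We compute this form in Section \ref{form} and prove the statement in Section \ref{positivity}. Section \ref{aux} is needed only for Theorem \ref{thmB}.

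\section{Preliminaries}\label{prelim}

We use the following standard facts, see \cite[Sections 2.5, 3.4, 4.2, 5.1 and 5.3]{Sch}. Mixed volumes are continuous and translation invariant in each argument. They extend multilinearly to differences of support functions, in particular to $C^\infty(S^{n-1})$, and $nV(f,K[n-1])=\int f\,dS_K$. The number $S_K(U)$ is the $\Hc^{n-1}$-measure of the set of boundary points of $K$ with an outer normal in $U$. The measure $S_K$ is weakly continuous in $K$, has its barycenter at the origin, and is not concentrated on a great subsphere if $K$ has interior points.

For a smooth function on $S^{n-1}$ put $D^2f=\nabla^2f+f\id$. A body $K$ is of class $C^\infty_+$ if $h_K$ is smooth and $D^2h_K>0$. In this case $h_K(x)x+\nabla h_K(x)$ is the boundary point with outer normal $x$, the differential of this map is $D^2h_K$, we have $dS_K=\det(D^2h_K)\,d\Hc^{n-1}$, and
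\begin{align}\label{mixed}
n(n-1)V(f,f,K[n-2])=\int_{S^{n-1}}f\,\tr\left((D^2h_K)^{-1}D^2f\right)dS_K.
\end{align}
Every convex body is a Hausdorff limit of bodies of class $C^\infty_+$ that share its orthogonal symmetries.

Let $K$ contain the origin in its interior. We set $d\mu_K=dS_K/h_K$ and write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mu_K)$. Define
\begin{align*}
Q_K(f,g)=-n(n-1)V(f,g,K[n-2])-\langle f,g\rangle,\qquad Q_K(f)=Q_K(f,f).
\end{align*}
For every linear function $\ell$, the facts above give
\begin{align}\label{trivial}
Q_K(f,h_K)=-n\langle f,h_K\rangle,\qquad Q_K(f,\ell)=-\langle f,\ell\rangle,\qquad\langle h_K,\ell\rangle=0.
\end{align}
We will prove the following positivity theorem.

\begin{theorem}\label{key}
Let $K$ be an origin symmetric body of revolution of class $C^\infty_+$. For every $F\in C^\infty(S^{n-1})$ there are $a\in\R$ and a linear function $\ell$ such that
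\begin{align*}
Q_K(F-ah_K-\ell)\geq0.
\end{align*}
\end{theorem}

This is enough for Theorem \ref{thmA}, whatever $a$ and $\ell$ turn out to be.

\begin{proof}[Proof of Theorem \ref{thmA}]
Put
\begin{align*}
a_*=\frac{\langle h_L,h_K\rangle}{\|h_K\|^2}=\frac{V(L,K[n-1])}{\vol(K)},\qquad
\delta(K,L)=Q_K(h_L)+na_*^2\|h_K\|^2.
\end{align*}
After multiplication by $n(n-p)$, the inequality \eqref{local} becomes
\begin{align}\label{allp}
\delta(K,L)+p\,\|h_L-a_*h_K\|^2\geq0.
\end{align}
So it suffices to show $\delta(K,L)\geq0$. If $K$ and $L$ are of class $C^\infty_+$, let $f=h_L-ah_K-\ell$ be given by Theorem \ref{key}. By \eqref{center} we have $\langle h_L,\ell\rangle=0$. Expanding $Q_K(f)$ with \eqref{trivial} therefore yields
\begin{align}\label{deficit}
\delta(K,L)=Q_K(f)+n(a-a_*)^2\|h_K\|^2+\|\ell\|^2\geq0.
\end{align}

In general, choose $K_j\to K$ and $L_j\to L$ of class $C^\infty_+$, where the $K_j$ are origin symmetric bodies of revolution. The matrices $M_j=\int xx^T\,d\mu_{K_j}$ have a positive definite limit, so $y_j=M_j^{-1}\int x\,h_{L_j}\,d\mu_{K_j}$ tends to $0$ by \eqref{center}. Replacing $L_j$ by $L_j-y_j$, we may assume that every pair $(K_j,L_j)$ satisfies \eqref{center}. Then $\delta(K,L)=\lim_j\delta(K_j,L_j)\geq0$.
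\end{proof}

\section{The quadratic form $Q_K$}\label{form}

In this section and the next, $K$ is as in Theorem \ref{key} and $k=n-2$. We write the points of $S^{n-1}$ as
\begin{align*}
x=(c\,\omega,s),\qquad c=\cos\theta,\quad s=\sin\theta,\quad\theta\in I=\left[-\tfrac\pi2,\tfrac\pi2\right],\quad\omega\in S^k.
\end{align*}
A prime denotes $\partial_\theta$, the symbol $\iint$ denotes integration over $I\times S^k$ with respect to $d\theta\,d\omega$, and $\Delta$ is the Laplacian of $S^k$. For $n=2$, $d\omega$ is the counting measure on $\{\pm1\}$, $\Delta=0$, and all terms below that contain $r^{k-1}$ are absent.

The support function of $K$ is a positive even function $h(\theta)$ with $h'(\pm\frac\pi2)=0$. The boundary point with normal $x$ is $(r\omega,z)$, where $r=hc-h's$ and $z=hs+h'c$. With $\rho=h''+h>0$ we have
\begin{align}\label{rules}
h=rc+zs,\quad r'=-\rho s,\quad z'=\rho c,\quad\Big(\frac sh\Big)'=\frac r{h^2},\quad\Big(\frac ch\Big)'=-\frac z{h^2}.
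\end{align}
Since $r(\pm\frac\pi2)=0$ and $z(0)=0$, it follows that $r>0$ in the interior of $I$ and that $z$ has the sign of $s$. Hence the even function
\begin{align}\label{tau}
\tau=\frac{zs}h=1-\frac{rc}h
\end{align}
takes its values in $[0,1]$.

Let $f\in C^\infty(S^{n-1})$. For each $\theta$ we decompose $f(\theta,\cdot)$ orthogonally in $L^2(S^k)$ as
\begin{align*}
f=f_0+f_1+f_2,
\end{align*}
where $f_0$ is constant in $\omega$, $f_1$ is linear in $\omega$, and $f_2$ is orthogonal to all affine functions of $\omega$. For $n=2$ we have $f_2=0$. At $\theta=\pm\frac\pi2$, the function $f$ is constant in $\omega$ and $f'$ is linear in $\omega$, so $f_1$, $f_2$ and $f_0'$ vanish there. We can therefore write
\begin{align*}
f_0=hu,\qquad f_1=cg_1,\qquad f_2=cg_2,
\end{align*}
where $u$, $g_1$, $g_2$ are smooth on $I\times S^k$ and $u'(\pm\frac\pi2)=0$.

\begin{lemma}\label{split}
We have $dS_K=\rho r^k\,d\theta\,d\omega$ and $Q_K(f)=Q_0+Q_1+Q_2$, where
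\begin{align*}
Q_0&=\iint\left(r^kh^2(u')^2-n\rho hr^ku^2\right),\\
Q_i&=\iint\left(r^kc^2(g_i')^2-\rho cr^{k-1}g_i(\Delta+k)g_i\right)-\|f_i\|^2,\qquad i=1,2.
\end{align*}
\end{lemma}

\begin{proof}
The differential $D^2h_K$ of $(c\,\omega,s)\mapsto(r\omega,z)$ is multiplication by $\rho$ along the meridian and by $r/c$ along the parallel. As $d\Hc^{n-1}=c^k\,d\theta\,d\omega$, this gives the formula for $S_K$. The entry of $D^2f$ along the meridian is $f''+f$, and its trace along the parallel is $c^{-2}\Delta f+k(f-sf'/c)$. Thus \eqref{mixed} says that $Q_K(f)=-\iint f\,Tf-\|f\|^2$, where
\begin{align*}
Tf=(r^kf')'+r^kf+\frac{\rho r^{k-1}}c\left(\Delta f+kc^2f\right).
\end{align*}
The coefficients of $T$ depend only on $\theta$. Hence $T$ preserves the decomposition, and all mixed terms vanish upon integration in $\omega$. From \eqref{rules} we get $Th=(n-1)\rho r^k$ and $Tc=k\rho r^{k-1}$, so by the product rule
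\begin{align*}
h\,T(hu)&=(r^kh^2u')'+(n-1)\rho hr^ku,\\
c\,T(cg_i)&=(r^kc^2g_i')'+\rho cr^{k-1}(\Delta+k)g_i.
\end{align*}
Multiply by $-u$ and $-g_i$ respectively and integrate by parts. There are no boundary terms, because $u'$ and $c$ vanish at $\pm\frac\pi2$. Since $\|f_0\|^2=\iint\rho hr^ku^2$, the lemma follows.
\end{proof}

\section{Proof of the positivity theorem}\label{positivity}

We first choose $a$ and $\ell$. We have $\tau(0)=0$ and $\tau(\frac\pi2)=1$, and the derivative
\begin{align}\label{tauprime}
\tau'=\frac{rz}{h^2}+\frac{\rho cs}h
\end{align}
is positive on $(0,\frac\pi2)$. So $\tau-\frac1n$ has exactly two zeros $\pm\theta_0$ in $I$, and they are simple.

Let $f=F-ah_K-\ell$, where $\ell=c\,(y\cdot\omega)+bs$ with $y\in\R^{n-1}$ and $b\in\R$. Then $f_0=F_0-ah-bs$ and $f_1=F_1-c\,(y\cdot\omega)$. We take
\begin{align*}
a=\frac{F_0(\theta_0)+F_0(-\theta_0)}{2h(\theta_0)},\qquad b=\frac{F_0(\theta_0)-F_0(-\theta_0)}{2\sin\theta_0},\qquad y\cdot\omega=F_1(0,\omega),
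\end{align*}
so that
\begin{align}\label{zeros}
f_0(\theta_0)=f_0(-\theta_0)=0,\qquad f_1(0,\cdot)=0.
\end{align}
We show that \eqref{zeros} makes each of $Q_0$, $Q_1$, $Q_2$ nonnegative. The first two cases follow from the same lemma.

\begin{lemma}\label{hardy}
Let $P,\xi,\psi,v\in C^\infty(I)$. Suppose that $P\geq0$ and that $W=P\xi$ vanishes at both endpoints. Then $w=\psi v$ satisfies
\begin{align*}
\int_IP(w')^2\,d\theta\geq\int_I\left(-W'\psi+W(\psi'-\xi)\right)v^2\,d\theta.
\end{align*}
\end{lemma}

\begin{proof}
As $(\psi v^2)'=2w'v-\psi'v^2$, the difference of the two integrands equals $P(w'-\xi v)^2+(W\psi v^2)'$.
\end{proof}

\subsection{The component of degree $0$}\label{deg0}

Take
\begin{align*}
\psi=\tau-\frac1n,\qquad P=r^kh^2,\qquad\xi=\frac{rz}{h^2},\qquad W=r^{n-1}z.
\end{align*}
By \eqref{zeros} we have $u=\psi v$ with $v$ smooth. From \eqref{rules}, \eqref{tau} and \eqref{tauprime},
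\begin{align*}
-W'=\rho r^k\left((n-1)zs-rc\right)=n\rho hr^k\psi,\qquad W(\psi'-\xi)=\rho hr^k\,\tau(1-\tau).
\end{align*}
So Lemma \ref{hardy} and $|\psi|\leq1$ give
\begin{align}\label{Q0}
Q_0\geq\iint\rho hr^k\,\tau(1-\tau)v^2\geq\int_{S^{n-1}}\tau(1-\tau)f_0^2\,d\mu_K\geq0.
\end{align}

\begin{remark}
For $\theta>0$, the function $W$ is proportional to the volume of the cylinder of radius $r$ and height $2z$ inscribed in $K$. The latitude $\theta_0$ thus corresponds to the largest of these cylinders.
\end{remark}

\subsection{The component of degree $1$}\label{deg1}

Fix $\omega$ and take
\begin{align*}
\psi=\frac sh,\qquad P=r^kc^2,\qquad\xi=\psi'=\frac r{h^2},\qquad W=r^{n-1}\Big(\frac ch\Big)^2.
\end{align*}
By \eqref{zeros} we have $g_1=\psi v$ with $v$ smooth, and so $f_1=cs\,v/h$. From \eqref{rules} and \eqref{tau},
\begin{align*}
-W'\psi v^2=(n-1)\frac{\rho r^k}hf_1^2+2r^k\tau(1-\tau)\frac{v^2}{h^2}.
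\end{align*}
Moreover $v^2/h^2\geq f_1^2$, and $(\Delta+k)g_1=0$ because $g_1$ is linear in $\omega$. Applying Lemma \ref{hardy} and integrating in $\omega$, we obtain
\begin{align}\label{Q1}
Q_1\geq(n-2)\|f_1\|^2+2\iint r^k\tau(1-\tau)f_1^2\geq0.
\end{align}

\subsection{The components of degree at least $2$}\label{deg2}

Here we may assume $n\geq3$. On spherical harmonics of degree $m\geq2$, the operator $-(\Delta+k)$ has the eigenvalue $m(m+k-1)-k\geq k+2=n$. Dropping the term with $g_2'$ and using $rc\leq h$, we get
\begin{align}\label{Q2}
Q_2\geq n\iint\rho cr^{k-1}g_2^2-\|f_2\|^2\geq n\iint\frac{\rho r^k}hc^2g_2^2-\|f_2\|^2=(n-1)\|f_2\|^2.
\end{align}

By Lemma \ref{split}, the inequalities \eqref{Q0}, \eqref{Q1} and \eqref{Q2} add up to $Q_K(f)\geq0$. This proves Theorem \ref{key}, and with it Theorem \ref{thmA}.\qed

\section{Auxiliary results}\label{aux}

To treat equality for nonsmooth bodies, we bound the weight $\tau(1-\tau)$ from below by one that depends continuously on $K$. Let $K$ be any origin symmetric body of revolution with interior points. For $x=(\bar x,x_n)\in S^{n-1}$ set
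\begin{align*}
\kappa_K(x)=\left(1-\frac{h_K(\bar x,0)}{h_K(x)}\right)\left(1-\frac{h_K(0,x_n)}{h_K(x)}\right).
\end{align*}
Both factors lie in $[0,1]$, since $h_K$ is convex and is even in $\bar x$ and in $x_n$ separately. Put $\nu_K=\mu_K$ if $n\geq3$ and $\nu_K=\Hc^1$ if $n=2$.

\begin{lemma}\label{stability}
If $K$ is of class $C^\infty_+$, then the function $f=F-ah_K-\ell$ chosen in Section \ref{positivity} satisfies
\begin{align*}
Q_K(f)\geq\int_{S^{n-1}}\kappa_Kf_0^2\,d\mu_K+\int_{S^{n-1}}\kappa_K(f-f_0)^2\,d\nu_K.
\end{align*}
\end{lemma}

\begin{proof}
As $(r\omega,z)\in K$, we have $rc\leq h_K(\bar x,0)$ and $zs\leq h_K(0,x_n)$. By \eqref{tau} this gives $\kappa_K\leq\tau(1-\tau)$, so the first integral is at most $Q_0$ by \eqref{Q0}. For $n\geq3$, the second one is at most $\|f_1\|^2+\|f_2\|^2\leq Q_1+Q_2$ by \eqref{Q1} and \eqref{Q2}. For $n=2$, it is at most $\iint\tau(1-\tau)f_1^2\leq Q_1$ by \eqref{Q1}.
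\end{proof}

\begin{lemma}\label{weight}
If $S_K$ has full support, then $\kappa_K(x)>0$ whenever $0<|x_n|<1$.
\end{lemma}

\begin{proof}
If the first factor of $\kappa_K(x)$ vanishes, the even convex function $t\mapsto h_K(\bar x,tx_n)$ is constant on $[-1,1]$. By symmetry and homogeneity, $h_K(y)=h_K(e_1)|\bar y|$ on the zone $U=\{y\in S^{n-1}:|y_n|<|x_n|\}$. Taking gradients, we see that all boundary points with a normal in $U$ lie in $h_K(e_1)S^{n-2}\times\{0\}$.

If the second factor vanishes, then in the same way $h_K(y)=h_K(e_n)|y_n|$ on $U=\{y\in S^{n-1}:|y_n|>|x_n|\}$, and the only boundary points with a normal in $U$ are $\pm h_K(e_n)e_n$. In both cases $U$ is open and nonempty and $S_K(U)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
For $L=aK$ both sides of \eqref{local} equal $a^2\vol(K)$. Conversely, assume that equality holds. Both summands in \eqref{allp} are nonnegative, so $\delta(K,L)=0$.

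Let $(K_j,L_j)$ be the approximating pairs from the proof of Theorem \ref{thmA}, and let $f^{(j)}=h_{L_j}-a_jh_{K_j}-\ell_j$ be chosen as in Section \ref{positivity}. Since $\delta(K_j,L_j)\to0$, each of the three nonnegative terms in \eqref{deficit} tends to zero. Thus $Q_{K_j}(f^{(j)})\to0$ and $a_j\to a_*$. Also $\ell_j\to0$, because the matrices $M_j$ have a positive definite limit. Consequently $f^{(j)}$ converges uniformly to $f=h_L-a_*h_K$, and the averages $f^{(j)}_0$ over the parallels converge uniformly to the average $f_0$ of $f$.

Furthermore $\kappa_{K_j}\to\kappa_K$ uniformly and $\mu_{K_j}\to\mu_K$ weakly. Passing to the limit in Lemma \ref{stability}, we find
\begin{align*}
\int_{S^{n-1}}\kappa_Kf_0^2\,d\mu_K=\int_{S^{n-1}}\kappa_K(f-f_0)^2\,d\nu_K=0.
\end{align*}
The integrands are continuous and nonnegative, both measures have full support, and $\kappa_K>0$ on a dense set by Lemma \ref{weight}. Hence $f=f_0=0$. As $a_*\geq0$, this means $L=a_*K$.
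\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} K.~J. B\"or\"oczky and P.~Kalantzopoulos, \emph{Log-Brunn-Minkowski inequality under symmetry}, Trans. Amer. Math. Soc. \textbf{375} (2022), 5987--6013.

\bibitem{BLYZ} K.~J. B\"or\"oczky, E.~Lutwak, D.~Yang and G.~Zhang, \emph{The log-Brunn-Minkowski inequality}, Adv. Math. \textbf{231} (2012), 1974--1997.

\bibitem{CW} M.-F. Chen and F.-Y. Wang, \emph{Estimation of spectral gap for elliptic operators}, Trans. Amer. Math. Soc. \textbf{349} (1997), 1239--1267.

\bibitem{CHLL} S.~Chen, Y.~Huang, Q.-R. Li and J.~Liu, \emph{The $L_p$-Brunn-Minkowski inequality for $p<1$}, Adv. Math. \textbf{368} (2020), 107166.

\bibitem{CLM} A.~Colesanti, G.~V. Livshyts and A.~Marsiglietti, \emph{On the stability of Brunn-Minkowski type inequalities}, J. Funct. Anal. \textbf{273} (2017), 1120--1139.

\bibitem{vH} R.~van Handel, \emph{The local logarithmic Brunn-Minkowski inequality for zonoids}, arXiv:2202.09429.

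\bibitem{HI1} Y.~Hu and M.~N. Ivaki, \emph{Weighted centro-affine Poincar\'e inequalities}, arXiv:2606.04774.

\bibitem{HI2} Y.~Hu and M.~N. Ivaki, \emph{Centro-affine Poincar\'e inequality: Unconditional convex bodies}, arXiv:2607.20223.

\bibitem{Iff} L.~Iffland, \emph{The local logarithmic Brunn-Minkowski inequality for bodies of revolution}, arXiv:2602.17912.

\bibitem{KLR} A.~V. Kolesnikov, G.~V. Livshyts and L.~Rotem, \emph{On $p$-Brunn-Minkowski and Brascamp-Lieb inequalities}, preprint, 2025.

\bibitem{KM} A.~V. Kolesnikov and E.~Milman, \emph{Local $L^p$-Brunn-Minkowski inequalities for $p<1$}, Mem. Amer. Math. Soc. \textbf{277} (2022), no.~1360.

\bibitem{LSX} Y.~Liu, Q.~Sun and G.~Xiong, \emph{The centered logarithmic Brunn-Minkowski inequality}, arXiv:2610.10152.

\bibitem{Lu} X.~Lu, \emph{Logarithmic Brunn-Minkowski inequality under $n-2$ reflection symmetries}, arXiv:2608.20730.

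\bibitem{OAI} OpenAI, \emph{The logarithmic Brunn-Minkowski conjecture}, preprint, September 23, 2026, \texttt{github.com/openai/math}.

\bibitem{Put} E.~Putterman, \emph{Equivalence of the local and global versions of the $L^p$-Brunn-Minkowski inequality}, J. Funct. Anal. \textbf{280} (2021), 108956.

\bibitem{Sch} R.~Schneider, \emph{Convex bodies: the Brunn-Minkowski theory}, second expanded edition, Cambridge University Press, Cambridge, 2014.

\end{thebibliography}

\end{document}
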